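# A short proof of the Rizer–Yip theorems on flag positroid pipe dreams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rizer and Yip proved that flag positroid pipe dreams are in bijection with Bruhat intervals and encode the flag positroids of positive Richardson cells. They also used them to classify nonnegatively representable elementary positroid quotients, both by diagrams and by decorated permutations. We give elementary proofs of all four theorems. The first follows from one pigeonhole count. The others follow from the fact that the nonnegative hyperplanes of a nonnegative subspace form a simplex, which we prove using triangular minors.

## 1. Statements and previous work

### Definitions

Fix $n$. A *diagram* is a $k\times n$ array with distinct *pivot columns* $u_1,\dots,u_k$. *Level $i$* is the line below row $i$, and level $0$ is the top. Column $j$ is *free* at level $i$ if $j\notin\{u_1,\dots,u_i\}$.

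Pipe $j$ enters at the top of column $j$. At the pivot $(i,u_i)$, the pipe from the north turns east. The *Rothe boxes* are the boxes $(i,j)$ with $j>u_i$ and $j$ free at level $i$. Each receives pipes from the north and the west, and is either a *cross* (both go straight) or an *elbow* (both turn). Elsewhere pipes go straight. Let $v_i$ be the pipe that exits at the right end of row $i$.

A diagram is a *flag positroid pipe dream* (FPP) if two pipes that have crossed never meet again. For $k=n$ we denote it by $\mathrm{FPP}(u,v)$.

We identify a row with the set $C$ of columns holding its pivot and elbows, so the pivot is $\min C$. Write $D\cdot C$ for $D$ with the row $C$ appended, and $D|_k$ for the first $k$ rows of $D$.

At a given level, let $p(j)$ be the pipe in the free column $j$. Call $j$ *blocked* if $p(j')<p(j)$ for some free $j'>j$. Let $U(D)$ be the set of unblocked free columns at the bottom of $D$. Section 6 checks that this agrees with the definitions by tiles in [RY].

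The directed graph $G(D)$ has a source at each pivot, a vertex at each elbow, and a sink on top of each column. Consecutive vertices are joined eastwards in rows and northwards in columns. Let $\mathcal B(D)$ be the collection of sink sets of families of $k$ vertex-disjoint paths from the sources to sinks.

A subspace of $\mathbb R^n$ is *nonnegative* if its nonzero Plücker coordinates $\Delta_I$ all have the same sign. Its matroid is then a *positroid*. For positroids of ranks $k$ and $k+1$, write $P\unlhd Q$ if they are the matroids of nonnegative subspaces $V\subset W$.

A nonzero vector *starts* at its first nonzero coordinate and *ends* at its last. The *positive Richardson cell* $\mathcal R^{>0}_{u,v}$ consists of the complete flags of nonnegative subspaces in which the vectors of each $V_k$ have starting positions $\{u_1,\dots,u_k\}$ and ending positions $\{v_1,\dots,v_k\}$. These position conditions are the usual description of $B^-uB/B\cap BvB/B$.

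An FPP is *standard* if its pivots decrease. Each positroid $P$ has a unique standard FPP $D(P)$ for which $\mathcal B(D(P))$ is its set of bases. This is Postnikov's Le-diagram [Po], rotated, and we reprove the fact in Lemma 7. The *decorated permutation* $\pi$ of $P$ is read from $D(P)$: it has overlined values $\pi(u_i)=v_i$, and underlined values $\pi(j)=p(j)$ for $j$ free at the bottom. The standardization operation $\mathrm{st}$ of [RY] is recalled in Section 5.

### The theorems

These are the four main results of Rizer and Yip.

**Theorem 1** [RY, Theorem 3.16]. *$\mathrm{FPP}(u,v)$ exists if and only if $u\le v$ in Bruhat order. It is then unique and has $\ell(v)-\ell(u)$ elbows.*

**Theorem 2** [RY, Theorem 4.26]. *Let $P$ be a positroid of rank $k<n$. The map $C\mapsto\mathcal B(D(P)\cdot C)$ is a bijection from the nonempty subsets of $U(D(P))$ to the positroids $Q$ with $P\unlhd Q$.*

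**Theorem 3** [RY, Theorems 4.34 and 4.43]. *Let $D=\mathrm{FPP}(u,v)$. For every flag in $\mathcal R^{>0}_{u,v}$ and every $k$, the matroid $P_k$ of $V_k$ has bases $\mathcal B(D|_k)$, and $D(P_k)=\mathrm{st}(D|_k)$.*

**Theorem 4** [RY, Theorem 5.12]. *Let $Q$ correspond to $C$ in Theorem 2, and let $\pi$ be the decorated permutation of $P$. Let $T$ be the set of overlined positions $s<\min C$ such that $\pi(s)$ exceeds $\pi(\max C)$ and all earlier overlined values. The decorated permutation of $Q$ is obtained by shifting the values in the positions $T\cup C$ cyclically one step to the right, and overlining any resulting fixed points in those positions.*

Theorem 4 makes explicit, for nonnegatively representable quotients, the cyclic shift conjectured in [BCT] and proved to exist in [CFGSZ].

### Previous proofs

Rizer and Yip prove Theorem 1 using key tableaux, a filling algorithm and two lemmas on reduced words. The shortest other route I know translates diagrams into subwords of a reduced word. It then applies the existence and uniqueness of positive subexpressions [MR, Lemma 3.5], an induction using the lifting property of Bruhat order.

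Their proofs of Theorems 2–4 use:

- Postnikov's parametrization and its agreement with Rietsch's cell decomposition [Po, Ri];
- an embedding of two-step flags in a larger Grassmannian;
- a case analysis that reroutes paths under standardization;
- the realizability of positively oriented flag matroids, and the description of the flag positroid of a Richardson cell [BEW].

One could instead start from the Marsh–Rietsch parametrization [MR]. That route also needs the equality of Lusztig and Plücker nonnegativity [Bo, BK].

### What is new

The contribution is the proofs, which use none of those results and no reduced words. The main new steps are the count in Section 2, the direct proof of Lemma 5, and the treatment of standardization as the replacement of one subspace in a flag.

Beyond basic linear algebra we use two classical facts. The first is the rank criterion for Bruhat order, in a form equivalent to [BB, Theorem 2.1.5]:
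$$u\le v\iff \#\{m\ge i:u_m\le h\}\le\#\{m\ge i:v_m\le h\}\quad\text{for all }i,h. \tag{1}$$
The second is the identity for complementary minors [Ka, Lemma 1.11(ii)]. If $V^*=\{y:\sum_i(-1)^ix_iy_i=0\text{ for all }x\in V\}$, then up to a common scalar
$$\Delta_I(V)=\Delta_{[n]\setminus I}(V^*). \tag{2}$$

Several ingredients are borrowed. The backward filling in Section 2 is the algorithm of [RY], and our analysis of it is in the spirit of the zero–one principle for sorting networks [Kn]. The local rules (3) are the matrix factors of [MR], for which path formulas appear in [TW, Bo]. Proposition 6 therefore recovers a known parametrization. Bases with distinct starts and distinct ends are the minimal-span bases of coding theory [KS].

## 2. The bijection with Bruhat intervals

**Lemma 1.** *A diagram is an FPP if and only if, at every Rothe box, the pipe from the west is smaller than the pipe from the north.*

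*Proof.* Sweep through the boxes row by row, from left to right. List the pipes along the boundary of the swept region from southwest to northeast, so that the exited pipes come last. This *word* is initially $12\cdots n$. At a Rothe box the two pipes are adjacent in the word, with the west pipe first. A cross swaps them, and nothing else changes the word.

Pipes that have not crossed are thus in increasing order, which proves necessity. Conversely, under the stated condition each cross creates an inversion, and an inverted pair cannot meet. ∎

**Proof of Theorem 1.** Write the label $v_i$ at the right end of row $i$, and trace the labels backwards, in reverse sweep order. Two labels arrive at each Rothe box, and exactly one choice of tile sends the smaller one west. Make that choice. By Lemma 1, the result is the only candidate for $\mathrm{FPP}(u,v)$. It succeeds exactly when each label $j$ reaches the top of column $j$.

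Assume $u\le v$, and suppose that a label larger than $h$ moves from column $h+1$ into column $h$, in row $i$. Then $u_i\le h$. The moving label is the minimum of $v_i$ and the labels entering row $i$ from below in columns $>h$. So every label $\le h$ among $v_i,\dots,v_n$ enters row $i$ from below in a column $\le h$. Only $\#\{m\ge i:u_m\le h\}-1$ such columns are free, contradicting (1). Hence label $j$ never gets west of column $j$. As the top of each column receives one label, label $j$ ends in column $j$.

Conversely, suppose $\mathrm{FPP}(u,v)$ exists. At level $i-1$, the pipes $v_i,\dots,v_n$ occupy the columns $u_i,\dots,u_n$ in some order. A pipe in a column $\le h$ has label $\le h$, which gives (1).

Finally, each cross creates one inversion, and the final word is $v_n\cdots v_1$. So there are $\binom n2-\ell(v)$ crosses among the $\binom n2-\ell(u)$ Rothe boxes. ∎

For the other theorems we need the effect of appending a row $C$. Write $c^-$ for the predecessor of $c$ in $C$. The pipe $p(\max C)$ exits, each $c\in C\setminus\{\min C\}$ receives the pipe $p(c^-)$, and the columns outside $C$ keep their pipes. In particular, **a row is the set of columns whose label changes or disappears**.

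**Lemma 2.** *Let $D$ be an FPP and $C$ a nonempty set of free columns. Then $D\cdot C$ is an FPP if and only if $C\subseteq U(D)$. In that case, every free $j\notin C$ with $\min C<j<\max C$ is blocked in $D\cdot C$.*

*Proof.* Lemma 1 requires $p(c)<p(j)$ for each $c\in C$ and each free $j>c$, up to and including the next element of $C$ if there is one. Chained together, these inequalities say exactly that $C\subseteq U(D)$. For the last claim, the first $c\in C$ to the right of $j$ receives $p(c^-)<p(j)$. ∎

## 3. Vectors on the pipes

Give each elbow of an FPP a weight $t>0$. Pipe $j$ initially carries the unit vector $e_j$. Vectors change only at Rothe boxes. If $y$ arrives from the west and $z$ from the north, the outgoing vectors are
$$(\text{south},\text{east})=\begin{cases}(z,\,-y)&\text{at a cross},\\ (y+tz,\;z)&\text{at an elbow of weight }t.\end{cases}\tag{3}$$

At level $k$, let $F$ be the set of free columns and $y_j$ the vector in column $j\in F$. Put
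$$H_k=\operatorname{span}\{y_j:j\in F\},\qquad V_k=H_k^*,\qquad Y=\bigwedge_{i\in F}y_i,\qquad \widehat Y_j=\bigwedge_{i\in F\setminus\{j\}}y_i,$$
with factors in increasing order of $i$. Clearly $H_k\subseteq H_{k-1}$, so $V_{k-1}\subseteq V_k$. For a multivector, "$\ge0$" means that all coordinates are nonnegative.

**Lemma 3.** *The vector $y_j$ starts at $p(j)$ and ends at $j$. Consequently:*

*(a) $V_k$ has dimension $k$, starting positions $\{u_1,\dots,u_k\}$ and ending positions $\{v_1,\dots,v_k\}$;*

*(b) the matroid of $V_k$ determines $F$ and $p$.*

*Proof.* Induct along the sweep. At a Rothe box in column $j$, the vector $z$ ends at $j$ and $y$ ends earlier. By Lemma 1, $y$ also starts earlier than $z$. So (3) preserves the starting position on each pipe, the south vector ends at $j$, and the east vector ends no later than $j$.

(a) The $y_j$ are independent, since their ends differ. By orthogonality, a vector of $V_k$ cannot start where a vector of $H_k$ ends, or end where one starts. Counting positions gives the claim.

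(b) The starts are distinct, as are the ends. Hence the vectors of $H_k$ supported in an interval $I$ are spanned by the $y_j$ with $[p(j),j]\subseteq I$. This space has dimension $|I|-\operatorname{rank}(I)$, with rank taken in the matroid of $V_k$. So the matroid determines how many of the intervals $[p(j),j]$ lie in each $I$, and thus the intervals themselves. ∎

**Lemma 4.** *We have $Y\ge0$, and $\widehat Y_j\ge0$ for every unblocked $j$. The space $V_k$ is nonnegative, and its matroid has bases $\mathcal B(D|_k)$.*

*Proof.* At any stage of the sweep, let $Y_A$ be the wedge of the vectors on a set $A$ of pipes, in the order of the word. Say that a pipe *dominates* the smaller pipes that follow it in the word. Call $A$ *closed* if it contains every pipe that dominates one of its members.

Consider a Rothe box with west pipe $g$ and north pipe $h>g$. Let $A$ be closed just after this box. Then $A$ was also closed just before it. By (3), $Y_A$ is unchanged unless $g\in A$ and $h\notin A$. That case cannot occur at a cross, after which $h$ dominates $g$. At an elbow it gives
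$$Y_A^{\rm after}=Y_A^{\rm before}+t\,Y_{A-g+h}^{\rm before}.$$
The set $A-g+h$ is closed too. Indeed, any pipe dominating $h$ dominates $g$. Also $g$ dominates no member of $A$, since $h\notin A$ would dominate that member as well.

Initially each $Y_A$ is a wedge of unit vectors in increasing order. By induction, $Y_A\ge0$ for all closed $A$. At level $k$ the set $p(F)$ is a prefix of the word, so it is closed. It remains closed after removing $p(j)$ for an unblocked $j$. This proves the inequalities.

Now expand $Y$ backwards by this recursion. In each term, *mark* the pipes while they belong to $A$. The bottom ends are marked, and the right ends are not. Marks follow the pipes, except that an elbow may contribute its weight by having exactly its south and north sides marked.

Call a segment *used* if it is horizontal and marked, or vertical and unmarked. The rules become:

- nothing is used on the bottom or right boundary;
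- each pivot uses exactly one of its north and east sides;
- each elbow uses either no side, or exactly one of south and west and exactly one of north and east;
- in every other box, used segments continue straight.

These rules describe precisely the vertex-disjoint path families in $G(D|_k)$. The sink set is the complement of the set marked at the top. Therefore
$$\Delta_{[n]\setminus I}(Y)=\sum_{\text{families with sink set }I}\ \ \prod_{\text{unvisited elbows }e}t_e,$$
and (2) finishes the proof. ∎

## 4. The simplex of extensions

Keep the notation of Section 3, with $k<n$, and let $U\subseteq F$ be the set of unblocked columns.

**Lemma 5.** *For real numbers $\lambda_j$, we have $\sum_{j\in F}\lambda_j\widehat Y_j\ge0$ if and only if $\lambda_j\ge0$ for $j\in U$ and $\lambda_j=0$ for $j\notin U$.*

*Proof.* Lemma 4 gives sufficiency. For necessity, assume the sum is nonnegative and induct on $j$. Call $i\in F$ *inner* if $i<j$ and $p(i)>p(j)$, and let $d$ be the number of inner indices. They are blocked by $j$, so their coefficients vanish by induction.

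For $j\le h\le n$, put $L_h=\{i\in F:i\le h,\ p(i)<p(j)\}$. List the indices $i\in F\setminus\{j\}$, and choose a column for each, as follows:

1. those with $i\le h$ and $p(i)>p(j)$, by increasing $i$, choosing column $i$;
2. those in $L_h$, by decreasing $p(i)$, choosing column $p(i)$;
3. those with $i>h$, by increasing $i$, choosing column $i$.

Each chosen column is an endpoint of $[p(i),i]$ and lies outside the intervals of all earlier indices. By Lemma 3, the set $S_h$ of chosen columns gives a minor that is triangular in this order, with nonzero diagonal. Thus
$$m_h:=\Delta_{S_h}(\widehat Y_j)\ne0.$$

The set $S_h$ meets $[p(j),j]$ exactly in the $d$ inner indices. If $i\ne j$ is not inner, then $\widehat Y_i$ has $d+1$ factors supported in $[p(j),j]$, so $\Delta_{S_h}(\widehat Y_i)=0$. The $S_h$-coordinate of our sum is therefore
$$\lambda_jm_h\ge0. \tag{4}$$
If $j\in U$, then $m_h>0$ by Lemma 4, so $\lambda_j\ge0$.

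Suppose instead that $j$ is blocked by $j'$. Expand the minor of $Y$ on $S_h\cup\{p(j)\}$ along column $p(j)$, which has $|L_h|$ columns to its left. The inner rows vanish in this column. The other rows $i\ne j$ have zero cofactor, as just shown. Hence
$$0\le\Delta_{S_h\cup\{p(j)\}}(Y)=\kappa\,(-1)^{|L_h|}m_h,$$
where $\kappa\ne0$ is independent of $h$. Since $|L_{j'}|=|L_{j'-1}|+1$, the numbers $m_{j'}$ and $m_{j'-1}$ have opposite signs. By (4), $\lambda_j=0$. ∎

Put $\varepsilon_j=(-1)^{|F\cap[1,j)|}$, and give a linear form $\lambda$ on $H_k$ the coordinates $\lambda_j=\varepsilon_j\lambda(y_j)$. If $\lambda\ne0$, its kernel has Plücker vector $\sum_j\lambda_j\widehat Y_j$, the contraction of $Y$ by $\lambda$. Say that $\lambda$ has *type $C$* if its coordinates are positive on $C$ and zero elsewhere.

Lemma 5 says that the nonnegative hyperplanes of $H_k$ are the kernels of the forms of type $C$, for $\emptyset\ne C\subseteq U$. They form a simplex whose open faces are indexed by these sets $C$.

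**Proposition 6.** *Every nonnegative $(k+1)$-dimensional space $W\supset V_k$ is obtained by appending exactly one weighted row $C\subseteq U$. This $C$ is the type of a form with kernel $W^*$. Hence weighted FPPs with $k$ rows are in bijection with flags $V_1\subset\dots\subset V_k$ of nonnegative subspaces with $\dim V_i=i$.*

*Proof.* Append a row $C$ with weights $t_c$, and let $y'_j$ be the new vectors. The vector leaving column $c^-$ eastwards is $y_{c^-}$, and it changes sign at each cross. So $y'_c=t_cy_c-\varepsilon_c\varepsilon_{c^-}y_{c^-}$, while $y'_j=y_j$ for $j\notin C$. For any form $\lambda$ on $H_k$, this gives
$$\varepsilon_c\lambda(y'_c)=t_c\lambda_c-\lambda_{c^-}\quad(c\in C\setminus\{\min C\}),\qquad \varepsilon_j\lambda(y'_j)=\lambda_j\quad(j\notin C). \tag{5}$$
Thus $H_{k+1}=\ker\lambda$ exactly when $\lambda$ or $-\lambda$ has type $C$ and $t_c=\lambda_{c^-}/\lambda_c$. Lemma 5 and (2) give the first two claims. The last follows by induction on $k$. ∎

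By Lemma 3(a) and Theorem 1, **the flags in $\mathcal R^{>0}_{u,v}$ are exactly those obtained by weighting $\mathrm{FPP}(u,v)$**. The formula $t_c=\lambda_{c^-}/\lambda_c$ recovers the weights continuously, row by row. So we also recover that $\mathcal R^{>0}_{u,v}$ is a cell whose dimension is the number of elbows.

**Lemma 7.** *For each positroid $P$ there is a unique standard FPP $D(P)$ such that $\mathcal B(D(P))$ is the set of bases of $P$. Every nonnegative $V$ with matroid $P$ is obtained by weighting $D(P)$.*

*Proof.* Take an echelon basis $x_1,\dots,x_k$ of $V$, starting at $u_1>\dots>u_k$. These positions form the lexicographically first basis of $P$. The spaces $V_i=\operatorname{span}(x_1,\dots,x_i)$ form the only flag ending in $V$ whose successive new starting positions decrease.

The minor $\Delta_J(V_i)$ vanishes unless $J\subseteq[u_i,n]$. For such $J$, block triangularity makes it a fixed nonzero multiple of $\Delta_{J\cup\{u_{i+1},\dots,u_k\}}(V)$. So each $V_i$ is nonnegative, and its matroid depends only on $P$.

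By Proposition 6 and Lemma 3(a), this flag comes from a standard FPP. By Lemma 3(b), its labels at every level, and hence its rows, depend only on $P$. By Lemma 4 it has the required bases. Any other standard FPP with these bases yields such a flag when weighted, so it is the same diagram. ∎

**Proof of Theorem 2.** Let $\emptyset\neq C\subseteq U(D(P))$. By Lemmas 2 and 4, any weighting of $D(P)\cdot C$ shows that $\mathcal B(D(P)\cdot C)$ is the set of bases of some $Q$ with $P\unlhd Q$.

Conversely, let $V\subset W$ realize $P\unlhd Q$. Lemma 7 obtains $V$ from $D(P)$, and Proposition 6 obtains $W$ by appending a row $C$. Finally, $Q$ determines the labels below this row by Lemma 3(b), so it determines $C$. ∎

## 5. Standardization and decorated permutations

Let $C,C'$ be rows $i,i+1$ of an FPP $D$, with pivots $a<b$. Put $Z=C\cup C'$ and $j^*=\min(C'\setminus C)$, where $\min\emptyset=\infty$. By Lemma 2, $j^*>\max C$, so $C$ is an initial segment of $Z$. Row $i$ changes nothing to the right of $\max C$, so all of $Z$ is unblocked at level $i-1$.

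The operation $\mathrm{st}_i$ of [RY, Definition 4.30] exchanges the two rows in the columns $\le b$ and $\ge j^*$. It makes $b$ the upper pivot and, if $b<j^*<\infty$, puts an elbow at $j^*$ in the lower row. Since $j^*>\max C$, the new upper and lower rows are
$$Z\cap[b,n]\qquad\text{and}\qquad \bigl(C\cap[1,b)\bigr)\cup\bigl(C'\cap(b,j^*]\bigr). \tag{6}$$
The diagram $\mathrm{st}(D)$ is obtained by repeating such operations until the pivots decrease.

**Lemma 8.** *The diagram $\mathrm{st}_i(D)$ is an FPP with the same bottom labels as $D$, and $\mathcal B(\mathrm{st}_i(D))=\mathcal B(D)$. The pipes exiting its rows $i$ and $i+1$ are $\max(v_i,v_{i+1})$ and $\min(v_i,v_{i+1})$, respectively. The other exits are unchanged.*

*Proof.* Weight $D$. We will replace $H_i$ by another nonnegative space between $H_{i+1}$ and $H_{i-1}$. Let $p,y_j,\varepsilon_j$ refer to level $i-1$, and $y'_j$ to level $i$.

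Choose a form $\mu$ on $H_i$ with kernel $H_{i+1}$. Deleting $a$ from the free columns flips the sign $\varepsilon_j$ for every $j\in C'$. So, by Proposition 6, we may assume that $\beta_j=\varepsilon_j\mu(y'_j)$ is positive on $C'$ and zero elsewhere.

Since $H_i$ is the kernel of a form of type $C$, we have $y_a\notin H_i$. Extend $\mu$ to $H_{i-1}$ by setting $\mu(y_a)=0$. By (5), its coordinates satisfy
$$\mu_a=0,\qquad t_c\mu_c=\mu_{c^-}+\beta_c\quad(c\in C\setminus\{a\}),\qquad \mu_j=\beta_j\quad(j\notin C).$$
Hence the extension has type $Z\cap[b,n]$. Its kernel is nonnegative by Lemma 5, and contains $H_{i+1}$.

Replace $H_i$ by this kernel. By Proposition 6, the new flag comes from an FPP $\widetilde D$ whose row $i$ is $Z\cap[b,n]$. By Lemma 3(b), its labels agree with those of $D$ at every level except $i$. So only rows $i$ and $i+1$ change. The last subspace is unchanged, so $\mathcal B(\widetilde D)=\mathcal B(D)$.

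To find row $i+1$ of $\widetilde D$, compare the labels above and below it. Its pivot is $a$, and the labels outside $Z$ do not change. Let $z\in Z\setminus\{a,b\}$, and now write $z^-$ for the predecessor in $Z$.

- Above the row, the label at $z$ is $p(z)$ if $z<b$, and $p(z^-)$ if $z>b$.
- Below the row, the label is the one produced by $C$ followed by $C'$. This is $p(z^-)$ unless $z\in C'\cap(b,j^*]$. In that case the predecessor $w$ of $z$ in $C'$ lies in $C$, and the label is $p(w^-)\ne p(z^-)$.

So row $i+1$ is the second set in (6), and $\widetilde D=\mathrm{st}_i(D)$.

The same two pipes leave these two rows as before, and both belong to $p(Z)$. The new upper exit is $p(\max Z)$. It is the larger of the two, because $p$ increases on unblocked columns. ∎

**Proof of Theorem 3.** Every flag in $\mathcal R^{>0}_{u,v}$ comes from a weighting of $D$, as shown after Proposition 6. By Lemma 4, $P_k$ has bases $\mathcal B(D|_k)$. By Lemma 8, $\mathrm{st}(D|_k)$ is a standard FPP with the same bases. By Lemma 7 it is $D(P_k)$. ∎

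**Proof of Theorem 4.** Write $C=\{c_1<\dots<c_r\}$. Appending $C$ to $D(P)$ moves $\pi(c_h)$ to position $c_{h+1}$ for $h<r$. The new row has pivot $c_1$ and exit $\pi(c_r)$.

By Lemmas 7 and 8, we obtain $D(Q)$ by moving this pivot upwards past the pivots $s<c_1$, in increasing order of $s$. At each step, the row with pivot $c_1$ takes the larger of the two exits and leaves the smaller at $s$. Exchanges therefore occur exactly at the positions in $T$. So $\pi(c_r)$ goes to the first position of $T\cup C$, and the value at each $s\in T$ goes to the next position of $T\cup C$. This is the stated cyclic shift.

The overlined positions of $Q$ are those of $P$ together with $c_1$. Thus unshifted positions keep their decorations, and all of $T\cup\{c_1\}$ is overlined. The remaining shifted positions are not fixed points, since $\pi(c_h)\le c_h<c_{h+1}$. ∎

## 6. Agreement with the definitions in [RY]

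In [RY], partial FPPs are restrictions of FPPs with $n$ rows. These are our FPPs with $k$ rows: the rightmost free column is always unblocked, so Lemma 2 extends any FPP to $n$ rows.

Suppose pipe $g$ crosses pipe $h$ horizontally in column $j$. Then $g<h$, and $g$ stays to the right of column $j$. Until $g$ exits, column $j$ is therefore blocked and, by Lemma 2, keeps the pipe $h$. Conversely, if $j$ is blocked by $j'$, then $p(j')$ has crossed $p(j)$ horizontally. By the preceding observation, it did so in column $j$. So a free column is blocked exactly when it contains a cross whose horizontal pipe has not exited. This is [RY, Definition 4.37].

For standard diagrams, [RY, Definition 4.24] asks instead for a cross with an elbow to its right. A horizontal pipe that has not exited must have met such an elbow. Conversely, take the lowest such cross in a free column $j$. Its row leaves $j$ blocked, by Lemma 2. Each later row has its pivot to the left of $j$, so inductively it has a cross at $j$ and no elbow further right. It changes no label in the columns $\ge j$, and $j$ stays blocked.

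## References

- [BB] A. Björner and F. Brenti, *Combinatorics of Coxeter Groups*, Springer, 2005.
- [BCT] C. Benedetti, A. Chavez and D. Tamayo, *Quotients of uniform positroids*, arXiv:1912.06873.
- [BEW] J. Boretsky, C. Eur and L. Williams, *Polyhedral and tropical geometry of flag positroids*, arXiv:2208.09131.
- [BK] A. Bloch and S. Karp, *On two notions of total positivity for partial flag varieties*, arXiv:2206.05806.
- [Bo] J. Boretsky, *Totally nonnegative tropical flags and the totally nonnegative flag Dressian*, arXiv:2208.09128.
- [CFGSZ] Z. Chen, Y. Fei, J. Gao, Y. Sun and Y. Zhang, *Characterizing positroid quotients of uniform matroids*, arXiv:2311.05340.
- [Ka] S. Karp, *Sign variation, the Grassmannian, and total positivity*, arXiv:1503.05622.
- [Kn] D. Knuth, *The Art of Computer Programming*, Vol. 3, §5.3.4.
- [KS] F. Kschischang and V. Sorokine, *On the trellis structure of block codes*, IEEE Trans. Inform. Theory 41 (1995).
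- [MR] B. Marsh and K. Rietsch, *Parametrizations of flag varieties*, Represent. Theory 8 (2004); arXiv:math/0307017.
- [Po] A. Postnikov, *Total positivity, Grassmannians, and networks*, arXiv:math/0609764.
- [Ri] K. Rietsch, *An algebraic cell decomposition of the nonnegative part of a flag variety*, J. Algebra 213 (1999), 144–154.
- [RY] W. Rizer and M. Yip, *Flag positroid pipe dreams*, arXiv:2605.25405.
- [TW] K. Talaska and L. Williams, *Network parametrizations for the Grassmannian*, Algebra Number Theory 7 (2013).
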